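\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\textbf{Diffusion limit for efficiency-driven queues:\\ A workload approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He (2015) proved that the virtual waiting time of an overloaded
$\mbox{G}/\mbox{GI}/n+\mbox{GI}$ queue, scaled in space and time, converges to an
Ornstein--Uhlenbeck process when the number of servers and the mean patience time
grow at arbitrary rates. We give a short, self-contained proof of this theorem.
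By conservation of work, the virtual waiting time obeys the equation of a
single-server queue, up to an error given by the total residual service time. We
bound this error uniformly with an elementary inequality for sums of monotone
processes. Donsker's theorem for one random walk and a Gronwall estimate then
identify the limit.

The proof uses neither a fluid limit for the waiting time nor a limit theorem for
service completions. It also removes the regularity condition on the service time
distribution at zero, and it requires the patience time distribution to be
differentiable at one point only. He's functional central limit theorem for
superposed renewal processes follows as a corollary.
\end{abstract}

\section{Introduction}

A call center in the efficiency-driven (ED) regime receives more calls than its
agents can answer, and customer abandonment removes the excess. The fluid model of
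\citet{Whitt06} predicts the typical delay in such a system. To estimate how many
customers are answered within a given time, one also needs the fluctuations of the
delay. These are hard to describe for general service times, because the state of
the queue includes a residual time for every server.

\citet{He15} found that the fluctuations become one-dimensional when customers are
patient. If the number of servers $n$ and the mean patience time $\gamma_n$ both
tend to infinity, the scaled virtual waiting time converges to an
Ornstein--Uhlenbeck (OU) process. This is Theorem~1 of that paper and the subject
of the present one. A version for exponential patience times appeared in
\citet{He13}, and the journal version is \citet{He20}. Our comparisons and
numbering refer to the 2015 text.

He's proof counts customers. It first establishes a functional central limit
theorem (FCLT) for the superposition of $n$ stationary renewal processes, with
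tightness derived from moment inequalities of \citet{Whitt85}. It then follows the
method of \citet{Huang17} for exponential service times. That part consists of a
total variation bound, a fluid limit, a martingale FCLT for abandonment, and an
application of the Kurtz--Protter convergence theorem for stochastic integrals.
Together with the FCLT, the argument takes four propositions and seven lemmas.

We keep track of work instead, which simplifies the proof in three ways. First,
service and abandonment enter through a single quantity, the work that a customer
brings to the servers. Their joint fluctuation is one random walk, and its
independence from the initial condition is immediate. Second, the many-server
structure survives only in the total residual service time. We need to show that
the fluctuation of this term vanishes, so there is no limit to identify and no
tightness criterion to check. Third, one stopping argument compares the waiting
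time directly with the solution of a linear equation. The same estimate bounds the
waiting time, justifies the linearization, and rules out idleness.

Several ingredients come from earlier work. The perturbed system in which servers
never idle is due to \citet{He13,He15}, who also proved that the centered residual
term is negligible at each \emph{fixed} time. Our recursion is that of
\citet{KW55}, and the reduction of a queue with a fixed number of servers to a
single-server queue is classical in heavy traffic; see \citet{Kollerstrom74}. The
single-server workload equation with abandonment goes back to \citet{BBH84}, and we
center its abandonment term by a martingale in the manner of \citet{WG05}. Our
maximal inequality combines two standard devices of empirical process theory,
symmetrization and the representation of a monotone function as a mixture of steps
\citep[see][]{VW96}. We claim no novelty for that inequality. Other bounds for
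suprema of pooled renewal processes are given by \citet{LG17}. The new steps here
are the \emph{uniform} bound on the residual term, for any growth rate of
$\gamma_n$, and its use to bypass the service completion process.

Section~\ref{sec:limits} states the results. Section~\ref{sec:proof} proves the
diffusion limit, and Section~\ref{sec:conclusion} concludes. The appendix contains
the proofs of the residual bound, the lemmas, and the FCLT.

We end the introduction with notation. Processes have right-continuous paths with
left limits, and $\Rightarrow$ is convergence in distribution, in the Skorokhod
$J_1$ topology for processes. We write $\|f\|_T=\sup_{0\le t\le T}|f(t)|$ and
$e(t)=t$, and iid stands for independent and identically distributed. Limits are
taken as $n\to\infty$ unless stated otherwise. We use the law of large numbers,
Donsker's theorem, Doob's inequality, and the continuous mapping theorem. We also
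use the random time-change theorem: if $(X_n,\Phi_n)\Rightarrow(X,\Phi)$, the limits
are continuous, and each $\Phi_n$ is nonnegative and nondecreasing, then
$X_n\circ\Phi_n\Rightarrow X\circ\Phi$, jointly with $(X_n,\Phi_n)$
\citep[Section~14]{Billingsley99}.

\section{Limit theorems}\label{sec:limits}

The $n$th queue has $n$ servers and an unlimited buffer. Service is first-come,
first-served, and no server idles while a customer waits. Fix $\rho>1$ and $\mu>0$,
and let
\begin{equation}\label{eq:gamma}
\gamma_n\to\infty .
\end{equation}
Customers arrive at times $0<a_{n,1}<a_{n,2}<\cdots$, and $E_n(t)$ counts the
arrivals in $(0,t]$. We assume that
\begin{equation}\label{eq:E}
\tilde E_n\Rightarrow\hat E,\qquad\text{where }
\tilde E_n(t)=\frac{E_n(\gamma_nt)-n\rho\mu\gamma_nt}{\sqrt{n\gamma_n}}
\end{equation}
and $\hat E$ is a driftless Brownian motion, started at zero, with variance
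$\rho\mu c_a^2$.

The service time distribution $F$ on $[0,\infty)$ has mean $1/\mu$ and variance
$c_s^2/\mu^2$, and
\begin{equation}\label{eq:m3}
\int_0^\infty u^3\,\dd F(u)<\infty .
\end{equation}
Its equilibrium distribution $F_e(t)=\mu\int_0^t(1-F(u))\,\dd u$ therefore has a
finite second moment. Let $\nu$ be the mean of $F_e$. Take an array
$\{\xi_{j,\ell}:j,\ell\ge1\}$ of independent random variables, with distribution
$F_e$ for $\ell=1$ and $F$ for $\ell\ge2$. All servers are busy at time zero.
Server $j$ has residual service time $\xi_{j,1}$ at that moment, and its later
service times are $\xi_{j,2},\xi_{j,3},\ldots$.

The patience times $\zeta_{n,k}$ of the arriving customers are iid with
distribution function $H(\cdot/\gamma_n)$, where $H$ is a distribution on
$[0,\infty)$. A customer abandons if his patience time is at most the time he would
have to wait for service. We assume that for some $\bar w>0$,
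\begin{equation}\label{eq:H}
H(\bar w)=\frac{\rho-1}{\rho}\quad\text{and}\quad
H\text{ has a derivative }f_H(\bar w)\text{ at }\bar w .
\end{equation}
The \emph{initial data} consist of the number of customers waiting at time zero and
their remaining patience times, which may be infinite. The initial data, the
arrival process, the array, and the sequence $\{\zeta_{n,k}:k\ge1\}$ are mutually
independent.

The virtual waiting time $W_n(t)$ is the delay of an infinitely patient customer
who joins the queue at time $t$. Put
\[
\tilde W_n(t)=\sqrt{\frac n{\gamma_n}}\,\big(W_n(\gamma_nt)-\gamma_n\bar w\big),
\]
and assume that for some random variable $\hat W(0)$,
\begin{equation}\label{eq:initial}
\tilde W_n(0)\Rightarrow\hat W(0).
\end{equation}

\begin{theorem}\label{thm:main}
Under conditions \eqref{eq:gamma}--\eqref{eq:initial},
$\tilde W_n\Rightarrow\hat W$, where
\begin{equation}\label{eq:OU}
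\hat W(t)=\hat W(0)+\hat M(t)-\rho f_H(\bar w)\int_0^t\hat W(u)\,\dd u
\quad\text{for }t\ge0 .
\end{equation}
The process $\hat M$ is a driftless Brownian motion, started at zero and
independent of $\hat W(0)$, with variance $(c_a^2+\rho c_s^2+\rho-1)/(\rho\mu)$.
\end{theorem}

\begin{remark}
This statement contains Theorem~1 of \citet{He15}. That theorem also assumes
$\limsup_{u\downarrow0}(F(u)-F(0))/u<\infty$ and that $H$ has mean one and a
bounded, positive density $f_H$. None of these is needed below. Since a density can
be altered at a point, $f_H(\bar w)$ has to be read as the derivative of $H$ at
$\bar w$, and He uses it in this sense in the proof of his Lemma~5.
\end{remark}

The second theorem concerns the array alone. Call
$S_{j,\ell}=\xi_{j,1}+\cdots+\xi_{j,\ell}$, $\ell\ge1$, the \emph{epochs} of row
$j$, and put $S_{j,0}=0$. Let $N_j(t)$ be the number of these epochs in $[0,t]$,
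counted with multiplicity, and let $U_j(t)=S_{j,N_j(t)+1}-t$ be the residual time.
Because $N_j$ is a stationary renewal process, $U_j(t)$ has distribution $F_e$ for
every $t\ge0$ \citep[Section~V.3]{Asmussen03}. This is the only fact from renewal
theory that we use. Put
\[
\tilde U_n(t)=\frac1{\sqrt{n\gamma_n}}\sum_{j=1}^n\big(U_j(\gamma_nt)-\nu\big).
\]

\begin{theorem}\label{thm:residual}
Under conditions \eqref{eq:gamma} and \eqref{eq:m3}, $\E\|\tilde U_n\|_T\to0$ for
every $T>0$.
\end{theorem}

This bound also yields Theorem~3 of \citet{He15}, again with no condition on $F$ at
zero. The corollary plays no part in our proof of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:FCLT}
Let $B_n=N_1+\cdots+N_n$ and
$\tilde B_n(t)=(B_n(\gamma_nt)-n\mu\gamma_nt)/\sqrt{n\gamma_n}$. Under conditions
\eqref{eq:gamma} and \eqref{eq:m3}, $\tilde B_n$ converges in distribution to a
driftless Brownian motion, started at zero, with variance $\mu c_s^2$.
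\end{corollary}

\section{Diffusion limit of virtual waiting time}\label{sec:proof}

Section~\ref{sec:perturbed} derives the workload equation of a perturbed system,
and Section~\ref{sec:equivalence} compares it with a linear equation. From now on
we omit the index $n$ from unscaled quantities and write
\[
m=n\gamma,\qquad \theta=f_H(\bar w)/\mu,\qquad \bar E_n(t)=E(\gamma t)/m .
\]
By \eqref{eq:E}, $\bar E_n\Rightarrow\rho\mu e$.

\subsection{Perturbed systems}\label{sec:perturbed}

The fate of a customer depends only on those ahead of him. We may therefore
process customers one at a time, beginning with those waiting at time zero. Let
$\beta_j$ be the time at which server $j$ will finish the customers assigned to it
so far, so that initially $\beta_j=\xi_{j,1}$. A customer with arrival time $a$
(zero for an initial customer) and patience time $\zeta$ is processed as follows:
\begin{quote}
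If $\zeta\le\min_j\beta_j-a$, he abandons and nothing changes. Otherwise he is
assigned to the server $j$ with the smallest $\beta_j$, and the first unused entry
of row $j$ is added to $\beta_j$.
\end{quote}
Almost surely no two servers ever tie, since the rows are independent and $F_e$ is
continuous. This rule defines the \emph{perturbed system}. It describes the actual
queue until some customer finds $\min_j\beta_j<a$, that is, finds an idle server.

Let $\beta_{j,k}$ be the value of $\beta_j$ after the initial customers and the
first $k$ arrivals have been processed. Put
\[
s_k=\min_j\beta_{j,k},\qquad V(t)=s_{E(t)}-t,\qquad w_k=s_{k-1}-a_k=V(a_k-).
\]
If $V$ is positive on $[0,t]$, then $w_k\ge0$ for all $k\le E(t)$, so the rule
agrees with the actual queue for these customers. Hence
\begin{equation}\label{eq:WV}
W=V\text{ on }[0,t]\quad\text{whenever }V>0\text{ on }[0,t].
\end{equation}
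In particular, $W(0)=V(0)=s_0$.

Let $v_k$ be the entry given to the $k$th arrival if he is served. If he abandons,
let $v_k=v_k'$, where $v_1',v_2',\ldots$ are iid with distribution $F$ and
independent of everything else. Let $\F_k$ be generated by the arrival process, the
initial data, $\xi_{1,1},\ldots,\xi_{n,1}$, the entries given to the initial
customers, and $(v_i,\zeta_i)$ for $1\le i\le k$. Then $s_k$ and $w_{k+1}$ are
$\F_k$-measurable. The first lemma is the familiar fact that service times may be
attached to customers instead of servers.

\begin{lemma}\label{lem:iid}
For each $k\ge1$, the variables $v_k$ and $\zeta_k$ and the $\sigma$-field
$\F_{k-1}$ are mutually independent, and $v_k$ has distribution $F$.
\end{lemma}

Put $r_k=\sum_{j=1}^n(\beta_{j,k}-s_k)\ge0$. Each served customer increases
$\sum_j\beta_j$ by his service time, so
\begin{equation}\label{eq:work}
ns_k+r_k=ns_0+r_0+\sum_{i=1}^kv_i1_{\{\zeta_i>w_i\}} .
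\end{equation}
Without $r_k-r_0$, this would be the workload equation of one busy server working
at speed $n$. To scale it, define
\[
\tilde V_n(t)=\sqrt{\frac n\gamma}\,\big(V(\gamma t)-\gamma\bar w\big),\qquad
\tilde M_n(t)=\frac1{\sqrt m}\Big(\sum_{i=1}^{E(\gamma t)}
v_i1_{\{\zeta_i>\gamma\bar w\}}-mt\Big),
\]
and
\[
x_i=\sqrt{\frac n\gamma}\,(w_i-\gamma\bar w)=\tilde V_n\big((a_i/\gamma)-\big),
\qquad
D_i=v_i\big(1_{\{\zeta_i>w_i\}}-1_{\{\zeta_i>\gamma\bar w\}}\big).
\]
Taking $k=E(\gamma t)$ in \eqref{eq:work} and dividing by $\sqrt m$ gives
\begin{equation}\label{eq:scaled}
\tilde V_n(t)=\tilde V_n(0)+\tilde M_n(t)
+\frac1{\sqrt m}\sum_{i=1}^{E(\gamma t)}D_i-\frac{r_{E(\gamma t)}-r_0}{\sqrt m}.
\end{equation}

\subsection{Asymptotic equivalence}\label{sec:equivalence}

The next two lemmas deal with the last two terms of \eqref{eq:scaled}. The residual
term vanishes because of Theorem~\ref{thm:residual}.

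\begin{lemma}\label{lem:r}
Under the conditions of Theorem~\ref{thm:main}, for every $T>0$,
\[
\max_{k\le E(\gamma T)}\frac{|r_k-r_0|}{\sqrt m}\Rightarrow0 .
\]
\end{lemma}

The other term is asymptotically linear as long as the scaled waiting times stay
bounded.

\begin{lemma}\label{lem:D}
Under the conditions of Theorem~\ref{thm:main}, for every $T,K>0$,
\[
\max_{k\le E(\gamma T)}\Big|\sum_{i=1}^k
\Big(\frac{D_i}{\sqrt m}+\frac{\theta x_i}m\Big)1_{\{|x_i|\le K\}}\Big|\Rightarrow0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first find the limit of the driving process $Z_n=\tilde V_n(0)+\tilde M_n$. By
Lemma~\ref{lem:iid} and \eqref{eq:H}, the variables
$v_i1_{\{\zeta_i>\gamma\bar w\}}$ are iid and independent of $\F_0$. Their law does
not depend on $n$, and it has mean $1/(\rho\mu)$ and variance
$(\rho c_s^2+\rho-1)/(\rho\mu)^2$. We have
\[
\tilde M_n=\tilde S_n\circ\bar E_n+\frac{\tilde E_n}{\rho\mu},\qquad\text{where }
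\tilde S_n(t)=\frac1{\sqrt m}\sum_{i=1}^{\lfloor mt\rfloor}
\Big(v_i1_{\{\zeta_i>\gamma\bar w\}}-\frac1{\rho\mu}\Big).
\]
The initial value $\tilde V_n(0)=\tilde W_n(0)$ is a function of the initial data
and the array, so it is independent of $\tilde E_n$. Both are $\F_0$-measurable,
so $\tilde V_n(0)$, $\tilde E_n$, and $\tilde S_n$ are mutually independent.
Donsker's theorem, \eqref{eq:E}, \eqref{eq:initial}, and the random time-change
theorem give $Z_n\Rightarrow\hat W(0)+\hat M$. Here $\hat M$ is a Brownian motion
independent of $\hat W(0)$, and its variance is
\[
\rho\mu\cdot\frac{\rho c_s^2+\rho-1}{(\rho\mu)^2}+\frac{\rho\mu c_a^2}{(\rho\mu)^2}
=\frac{c_a^2+\rho c_s^2+\rho-1}{\rho\mu}.
\]

Put $h=\rho\mu\theta=\rho f_H(\bar w)$ and
$Y_n(t)=Z_n(t)-h\int_0^t\exp(-h(t-u))Z_n(u)\,\dd u$. This process is the solution of
\begin{equation}\label{eq:Y}
Y_n(t)=Z_n(t)-h\int_0^tY_n(u)\,\dd u .
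\end{equation}
The map from $Z_n$ to $Y_n$ is continuous for uniform convergence on bounded
intervals, so $Y_n\Rightarrow\hat W$. Fix $T>0$, and put
\[
J_n(t)=\int_{(0,t]}Y_n(u-)\,\dd\bar E_n(u)-\rho\mu\int_0^tY_n(u)\,\dd u .
\]
Divide $[0,T]$ into $L$ equal intervals and replace $Y_n$ on each of them by its
value at the left endpoint. This shows that
\[
\|J_n\|_T\le\omega_n(T/L)\big(\bar E_n(T)+\rho\mu T\big)
+2L\,\|Y_n\|_T\,\|\bar E_n-\rho\mu e\|_T ,
\]
where $\omega_n$ is the modulus of continuity of $Y_n$ on $[0,T]$. Since $\hat W$
is continuous, letting $n\to\infty$ and then $L\to\infty$ gives
$\|J_n\|_T\Rightarrow0$.

We now compare $\tilde V_n$ with $Y_n$. Fix $K>1$ and let
$\sigma_n=T\wedge\inf\{t\ge0:|\tilde V_n(t)|>K\}$. Each $x_i$ is a left limit of
$\tilde V_n$, so $|x_i|\le K$ for all $i\le E(\gamma\sigma_n)$. Moreover,
\[
\frac1m\sum_{i=1}^{E(\gamma t)}x_i=\int_{(0,t]}\tilde V_n(u-)\,\dd\bar E_n(u).
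\]
Subtracting \eqref{eq:Y} from \eqref{eq:scaled}, we find that
$\Delta_n=|\tilde V_n-Y_n|$ satisfies
\[
\Delta_n(t)\le\varepsilon_n+\theta\int_{(0,t]}\Delta_n(u-)\,\dd\bar E_n(u)
\quad\text{for }0\le t\le\sigma_n ,
\]
where $\varepsilon_n$ is the sum of $\theta\|J_n\|_T$ and the two maxima in
Lemmas~\ref{lem:r} and~\ref{lem:D}. Thus $\varepsilon_n\Rightarrow0$. The
integrator is a step function with jumps $1/m$, so induction over the arrivals gives
\[
\sup_{0\le t\le\sigma_n}\Delta_n(t)\le\varepsilon_n(1+\theta/m)^{E(\gamma T)}
\le\varepsilon_n\exp(\theta\bar E_n(T))\Rightarrow0 .
\]
If $\sigma_n<T$, then $|\tilde V_n(\sigma_n)|\ge K$ by right continuity, and so
$\|Y_n\|_T\ge K-\Delta_n(\sigma_n)$. For every $\delta>0$, it follows that
\[
\limsup_{n\to\infty}\PP[\|\Delta_n\|_T>\delta]
\le\limsup_{n\to\infty}\PP[\sigma_n<T]\le\PP[\|\hat W\|_T\ge K-1].
\]
Letting $K\to\infty$ gives $\|\Delta_n\|_T\Rightarrow0$. Since $T$ is arbitrary,
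$\tilde V_n\Rightarrow\hat W$.

Finally, the event $\{\|\tilde V_n\|_T<\bar w\sqrt m\}$ has probability tending to
one. On this event $V$ is positive on $[0,\gamma T]$, so $\tilde W_n=\tilde V_n$ on
$[0,T]$ by \eqref{eq:WV}. Hence $\tilde W_n\Rightarrow\hat W$.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

The OU limit for the ED regime follows from a single-server argument once the
residual work is known to be uniformly negligible. The number of servers matters
only in that residual bound, which rests on the monotonicity of $t+U_j(t)$. We have
not revisited the queue length limit, Theorem~2 of \citet{He15}.

Two questions remain. The third moment of $F$ is used only to give $F_e$ a finite
variance, and it is natural to ask for an equally short proof under a second
moment. Also, the drift depends on $H$ only through the functions $g_n$ in the proof
of Lemma~\ref{lem:D}. This suggests that the method will suit the hazard rate
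scaling that He proposed as future work.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix}

\subsection{Proof of the residual bound}

\begin{lemma}\label{lem:max}
Let $p\in\{2,4\}$, and let $\phi_1,\ldots,\phi_n$ be iid nonnegative,
nondecreasing, right-continuous processes on $[0,1]$ with $\E[\phi_1(1)^p]<\infty$.
Then
\[
\Big\|\sup_{0\le u\le1}\Big|\sum_{j=1}^n\big(\phi_j(u)-\E\phi_j(u)\big)\Big|
\Big\|_{L^p}\le4\sqrt n\,\|\phi_1(1)\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Let $\phi_j'$ be independent copies of the $\phi_j$, and let $\epsilon_j$ be
independent fair signs. By Jensen's inequality, the left side does not decrease
when $\E\phi_j$ is replaced by $\phi_j'$. The process $\phi_j-\phi_j'$ has the same
law as $\epsilon_j(\phi_j-\phi_j')$. By the triangle inequality, the left side is
therefore at most $2\|\sup_u|\sum_j\epsilon_j\phi_j(u)|\|_{L^p}$.

Condition on the paths $\phi_j$ and put $A_j=\phi_j(1)$. Choose independent points
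$\tau_j\in[0,1]$, independent of the signs, such that
$\phi_j(u)=A_j\PP[\tau_j\le u]$ for all $u$. This is possible because $\phi_j/A_j$
is a distribution function when $A_j>0$. By Jensen's inequality again,
\[
\E_\epsilon\sup_u\Big|\sum_j\epsilon_j\phi_j(u)\Big|^p
\le\E_\tau\E_\epsilon\sup_u\Big|\sum_j\epsilon_jA_j1_{\{\tau_j\le u\}}\Big|^p .
\]
Fix the $\tau_j$ and list the indices in increasing order of $\tau_j$. The sums on
the right are then partial sums of the independent centered variables
$\epsilon_jA_j$. Doob's inequality bounds the inner expectation by
\[
\Big(\frac p{p-1}\Big)^p\,\E_\epsilon\Big|\sum_j\epsilon_jA_j\Big|^p
\le2^p\Big(\sum_jA_j^2\Big)^{p/2},
\]
where for $p=4$ we used $\E_\epsilon(\sum_j\epsilon_jA_j)^4\le3(\sum_jA_j^2)^2$.
Since $\E(\sum_jA_j^2)^{p/2}\le n^{p/2}\E[A_1^p]$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
Cover $[0,\gamma T]$ by the $L=\lfloor\gamma T\rfloor+1$ intervals $[i,i+1]$,
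$0\le i<L$. For a given $i$, the process
\[
\phi_j(u)=u+U_j(i+u)=S_{j,N_j(i+u)+1}-i,\qquad 0\le u\le1,
\]
is nonnegative, nondecreasing, and right-continuous. It satisfies
$\phi_j(u)-\E\phi_j(u)=U_j(i+u)-\nu$, and $\phi_j(1)$ has the law of $1+\xi_{1,1}$.

For $c>0$, split $\phi_j$ into the nondecreasing parts $\phi_j\wedge c$ and
$(\phi_j-c)^+$. Let $Q_i$ and $Q_i'$ be the suprema in Lemma~\ref{lem:max} for these
two parts. With $b(c)=\|(1+\xi_{1,1}-c)^+\|_{L^2}$, the lemma gives
$\|Q_i\|_{L^4}\le4c\sqrt n$ and $\|Q_i'\|_{L^2}\le4b(c)\sqrt n$. Therefore
\[
\E\|\tilde U_n\|_T\le\frac{\E\max_iQ_i+\E\max_iQ_i'}{\sqrt{n\gamma}}
\le\frac{\big(\sum_i\E Q_i^4\big)^{1/4}+\big(\sum_i\E(Q_i')^2\big)^{1/2}}{\sqrt{n\gamma}}
\le\frac{4cL^{1/4}+4b(c)L^{1/2}}{\sqrt\gamma}.
\]
The right side tends to $4b(c)\sqrt T$ as $n\to\infty$. Because $F_e$ has a finite
second moment, $b(c)\to0$ as $c\to\infty$.
\end{proof}

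\subsection{Proofs of lemmas for Theorem~\ref{thm:main}}

\begin{proof}[Proof of Lemma~\ref{lem:iid}]
The variable $\zeta_k$ is not used before the $k$th arrival is processed, so it is
independent of $\F_{k-1}$. Regard the $v_i'$ as extra entries of the array.
Condition on the arrival process, the initial data, all patience times, and
$\xi_{1,1},\ldots,\xi_{n,1}$. The remaining entries are iid with distribution $F$.
The rule reads them one at a time, never reads one twice, and selects each position
from the values already read.

For distinct positions $p_1,\ldots,p_\ell,p$, consider the event that the entries
read before $v_k$ are those at $p_1,\ldots,p_\ell$ and that $v_k$ is read at $p$.
This event and the values read before $v_k$ depend only on the entries at
$p_1,\ldots,p_\ell$, so they are independent of the entry at $p$. Summing over these
countably many events shows that $v_k$ has conditional distribution $F$ given
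$\F_{k-1}$ and $\zeta_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:r}]
Each $\beta_{j,k}$ is an epoch $S_{j,\ell}\ge s_k$ of row $j$. We also have
$S_{j,\ell-1}\le s_k$, because $S_{j,\ell-1}$ is either zero or an earlier value of
the nondecreasing minimum. So $\beta_{j,k}$ lies between the first epoch of row $j$
at or after $s_k$ and the first epoch strictly after $s_k$. In other words,
\[
U_j(s_k-)\le\beta_{j,k}-s_k\le U_j(s_k).
\]
Summing over $j$, we obtain for any $T'>0$ that
\begin{equation}\label{eq:sandwich}
|r_k-n\nu|\le\sqrt m\,\|\tilde U_n\|_{T'}\quad\text{whenever }s_k\le\gamma T'.
\end{equation}
By \eqref{eq:initial}, $s_0/\gamma\Rightarrow\bar w$, and hence $r_0/m\Rightarrow0$
by \eqref{eq:sandwich} and Theorem~\ref{thm:residual}. Since $r_k\ge0$, equation
\eqref{eq:work} and the law of large numbers give
\[
\frac{s_{E(\gamma T)}}\gamma\le\frac{s_0}\gamma+\frac{r_0}m
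+\frac1m\sum_{i=1}^{E(\gamma T)}v_i\Rightarrow\bar w+\rho T .
\]
Take $T'=\bar w+\rho T+1$. With probability tending to one, \eqref{eq:sandwich}
applies to every $k\le E(\gamma T)$. The maximum in the lemma is then at most
$2\|\tilde U_n\|_{T'}$, which vanishes by Theorem~\ref{thm:residual}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
Put $g_n(x)=\sqrt m\,\big(H(\bar w+x/\sqrt m)-H(\bar w)\big)$. By \eqref{eq:H},
\[
\delta_n=\sup_{|x|\le K}|g_n(x)-\mu\theta x|\to0 .
\]
Since $w_i/\gamma=\bar w+x_i/\sqrt m$ is $\F_{i-1}$-measurable, Lemma~\ref{lem:iid}
gives
\[
\E[D_i\mid\F_{i-1}]=-\frac{g_n(x_i)}{\mu\sqrt m},\qquad
\E[D_i^2\mid\F_{i-1}]=\E[v_1^2]\,\frac{|g_n(x_i)|}{\sqrt m}.
\]
Hence
\[
\sum_{i=1}^k\Big(\frac{D_i}{\sqrt m}+\frac{g_n(x_i)}{\mu m}\Big)1_{\{|x_i|\le K\}},
\qquad k\ge0,
\]
is a martingale. Let $C=\rho\mu T+1$. For $k\le Cm$, its second moment is at most
$C\,\E[v_1^2](\mu\theta K+\delta_n)/\sqrt m$, which tends to zero. By Doob's
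inequality, its maximum modulus over $k\le Cm$ tends to zero in probability.
Replacing $g_n(x_i)/\mu$ by $\theta x_i$ changes these sums by at most
$C\delta_n/\mu$. The lemma follows because $\PP[E(\gamma T)>Cm]\to0$.
\end{proof}

\subsection{Proof of the FCLT}

\begin{proof}[Proof of Corollary~\ref{cor:FCLT}]
Run the rule of Section~\ref{sec:perturbed} with an endless supply of customers who
never abandon, and let $\eta_1,\eta_2,\ldots$ be the entries given to them. As in
Lemma~\ref{lem:iid}, these are iid with distribution $F$. The successive minima list
the epochs of the $n$ rows in nondecreasing order, and the entry $\xi_{j,\ell+1}$ is
read at the epoch $S_{j,\ell}$. Therefore
\begin{equation}\label{eq:B}
\sum_{i=1}^{B_n(\gamma t)}\eta_i
=\sum_{j=1}^n\big(S_{j,N_j(\gamma t)+1}-S_{j,1}\big)
=mt+\sqrt m\,\big(\tilde U_n(t)-\tilde U_n(0)\big).
\end{equation}
Put $\bar B_n(t)=B_n(\gamma t)/m$. The partial sums of the $\eta_i$ are
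nondecreasing, so \eqref{eq:B}, Theorem~\ref{thm:residual}, and the law of large
numbers give $\bar B_n(t)\Rightarrow\mu t$ for each $t$. By monotonicity,
$\bar B_n\Rightarrow\mu e$. Rearranging \eqref{eq:B} yields the decomposition used
by \citet{He15},
\[
\tilde B_n(t)=\frac1{\sqrt m}\sum_{i=1}^{m\bar B_n(t)}(1-\mu\eta_i)
+\mu\big(\tilde U_n(t)-\tilde U_n(0)\big).
\]
By Donsker's theorem and the random time-change theorem, the first term converges
to a Brownian motion with variance $\mu c_s^2$. The second term vanishes uniformly
on bounded intervals by Theorem~\ref{thm:residual}.
\end{proof}

\end{document}
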